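\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Sharp support bounds for short--time Fourier transforms on finite Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all $N$ and $k$ and almost every window, the smallest support size of the short--time Fourier transform of a nonzero $k$--sparse function on $\Z_N$. Its value is the one predicted by a conjecture of Krahmer, Pfander and Rashkov. The full conjecture, which describes all pairs of support sizes, is shown to be false for infinitely many cyclic groups. For an arbitrary finite Abelian group we find the maximal number of zeros of such a transform up to a factor of order $\log^2k$, and for elementary Abelian groups up to an absolute constant. We apply these results to erasure channels and to sparse recovery.
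\end{abstract}

\section{Introduction}

A nonzero function $f$ on a finite Abelian group $G$ of order $N$ and its Fourier transform cannot both have small support. Writing $\|f\|_0$ for the number of nonzero entries of $f$, one has $\|f\|_0\|\widehat f\|_0\ge N$ \cite{DS89}. This inequality was sharpened for groups of prime order in \cite{Tao05} and for general groups in \cite{Mes06,DV07}. As a result, the function
\[
\theta(G,k)=\min\{\|\widehat f\|_0:\ 0<\|f\|_0\le k\}
\]
is completely understood.

Krahmer, Pfander and Rashkov \cite{KPR08} introduced its analogue for the short--time Fourier transform $V_g$ with a best possible window $g$,
\[
\phi(G,k)=\max_{g\ne0}\ \min\{\|V_gf\|_0:\ 0<\|f\|_0\le k\}.
\]
Using \cite{LPW05}, they showed that $\phi(\Z_p,k)=p^2-k+1$ for $p$ prime. For general $G$ they proved
\begin{equation}\label{eq:KPR}
\phi(G,k)\ge \frac{N^2}{d_1d_2}(d_1+d_2-k),
\end{equation}
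where $d_1\le k\le d_2$ are the divisors of $N$ closest to $k$. In the preprint version of their paper they conjectured that, for almost every $g$,
\begin{equation}\label{eq:conj}
\big\{(\|f\|_0,\|V_gf\|_0):f\neq0\big\}=\big\{(\|f\|_0,\,N^2-N+\|\widehat f\|_0):f\neq0\big\}.
\end{equation}

The main progress since then is due to Malikiosis. He proved that $\phi(\Z_N,N)=N^2-N+1$ \cite{Mal15}. Extending an observation on $\Z_2\times\Z_2$ in \cite{Pfa13}, he also showed that this equality, and hence \eqref{eq:conj}, fails for every non-cyclic group \cite{Mal18}. For cyclic groups he established the inclusion ``$\supseteq$'' in \eqref{eq:conj} and left the other inclusion open \cite[Problem 5.1 and Theorem 5.2]{Mal18}.

Our first aim is to settle the cyclic case. We prove in Theorem~\ref{thm:cyclic} that
\[
\phi(\Z_N,k)=N^2-N+\theta(\Z_N,k)\qquad\text{for all }1\le k\le N.
\]
Thus the uncertainty principle contained in \eqref{eq:conj} is true for all cyclic groups. The equality of sets is not: by Theorem~\ref{thm:counter}, it fails for an infinite family of cyclic groups that begins with $\Z_{39}$.

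Our second aim is to find out what replaces this formula for other groups. Let $p$ be the least prime divisor of $N$, and let $\nu$ be the number of solutions of $2x=0$ in $G$. Theorem~\ref{thm:general} shows that the number of zeros $N^2-\phi(G,k)$ equals
\[
N\min\Big\{\frac{k-1}{p},\ \nu\Big\}
\]
up to a factor of order $\log^2k$. For instance, if $N$ is odd, then \eqref{eq:KPR} allows a transform to have $N^2-N$ zeros, whereas for almost every window it has $O(N\log^2N)$. We remove the logarithm for the groups $\Z_p^n$, and we obtain exact values whenever $k\le p$ or $k$ divides $\nu$. In particular, $\phi(G,N)\ge N(N+1)/2$ for all $G$, with equality for $G=\Z_2^n$. We do not determine $\phi$ exactly for all non-cyclic groups.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:fourier} collects the facts about $\theta$ that we need. Section~\ref{sec:stft} begins with a bound for all groups, then treats cyclic and non-cyclic groups in turn, and ends with open questions. Section~\ref{sec:applications} contains applications. Three proofs are deferred to the appendix.

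\section{Background and notation}\label{sec:background}

Throughout, $G$ is an Abelian group of order $N\ge2$ with dual group $\widehat G$, and $k$ is an integer with $1\le k\le N$. The numbers $p$ and $\nu$ are as in the introduction. For $A\subseteq G$ we regard $\C^A$ as a subspace of $\C^G$. Given a matrix $M$, we write $M_{A,B}$ for the submatrix with columns in $A$ and rows in $B$, $\|M\|$ for its operator norm and $\|M\|_\HS$ for its Hilbert--Schmidt norm.

\subsection{Fourier and short--time Fourier transforms}

We set $\widehat f(\xi)=\sum_y f(y)\overline{\langle\xi,y\rangle}$. For $\lambda=(x,\xi)\in G\times\widehat G$, the time--frequency shift $\pi(\lambda)$ and the short--time Fourier transform with window $g$ are given by
\[
\pi(\lambda)g(y)=\langle\xi,y\rangle\, g(y-x),\qquad
V_gf(\lambda)=\langle f,\pi(\lambda)g\rangle=\sum_{y\in G}f(y)\overline{g(y-x)}\,\overline{\langle\xi,y\rangle}.
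\]
The matrices of $f\mapsto\widehat f$ and $f\mapsto V_gf$ are denoted by $W_G$ and $A_{G,g}$. The unitary operators $\pi(\lambda)$ are mutually orthogonal, that is,
\begin{equation}\label{eq:orth}
\Big\|\sum_\lambda c_\lambda\pi(\lambda)\Big\|_\HS^2=N\sum_\lambda|c_\lambda|^2 .
\end{equation}
For $\Lambda\subseteq G\times\widehat G$ we put $\Lambda_x=\{\xi:(x,\xi)\in\Lambda\}$. It is often more convenient to count zeros, so we define
\[
Z(G,k)=N^2-\phi(G,k).
\]
This function is nondecreasing in $k$.

\subsection{Generic windows}

Each minor of $A_{G,g}$ is a polynomial in the variables $z_c=\overline{g(c)}$, $c\in G$.

\begin{definition}
A window $g$ is \emph{generic} if every minor that is a nonzero polynomial is nonzero at $g$. A pair $(A,\Lambda)$ with $\varnothing\neq A\subseteq G$ and $\Lambda\subseteq G\times\widehat G$ is \emph{deficient} if $\rank(A_{G,g})_{A,\Lambda}<|A|$ for all $g\in\C^G$.
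\end{definition}

Almost every window is generic. A generic window has no zero entry, and it maximizes the rank of every submatrix of $A_{G,g}$. The first part of the next lemma is essentially in \cite{KPR08}.

\begin{lemma}\label{lem:generic}
Every generic window attains the maximum in the definition of $\phi(G,k)$, and
\[
Z(G,k)=\max\{|\Lambda|:\ (A,\Lambda)\text{ is deficient for some $A$ with }|A|\le k\}.
\]
If $(A,\Lambda)$ is deficient, then there are polynomials $P_y\in\C[z]$, $y\in A$, not all zero, with
\begin{equation}\label{eq:kernel}
\sum_{y\in A}P_y(z)\,z_{y-x}\,\overline{\langle\xi,y\rangle}=0,\qquad (x,\xi)\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
There is a nonzero $f\in\C^A$ with $V_gf=0$ on $\Lambda$ exactly when $\rank(A_{G,g})_{A,\Lambda}<|A|$. If this happens for a generic window, it happens for all windows. This proves the first statement. For a deficient pair, the submatrix has rank less than $|A|$ over the field $\C(z)$. Clearing denominators in a kernel vector gives \eqref{eq:kernel}.
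\end{proof}

\section{Uncertainty principles for the Fourier transform}\label{sec:fourier}

We use two known results. The first is Chebotarev's theorem together with its consequence in \cite{Tao05}, and the second is from \cite{Mes06}.

\begin{theorem}\label{thm:tao}
If $q$ is prime, then all minors of $W_{\Z_q}$ are nonzero, and $\theta(\Z_q,k)=q+1-k$.
\end{theorem}

\begin{proposition}\label{prop:meshulam}
For each subgroup $H$ of $G$ there are integers $1\le s\le|H|$ and $1\le t\le|G/H|$ with $st\le k$ and $\theta(G,k)\ge\theta(H,s)\,\theta(G/H,t)$.
\end{proposition}

They lead to a closed formula for $\theta$. We claim no novelty for it (compare \cite{DV07}), but include a short proof in the appendix.

\begin{proposition}\label{prop:theta}
Let $N=p_1\cdots p_r$ with primes $p_i$, not necessarily distinct. Then
\begin{equation}\label{eq:theta}
\theta(G,k)=\min\Big\{\prod_{i=1}^r(p_i+1-s_i):\ s_i\in\{1,\dots,p_i\},\ \prod_{i=1}^r s_i\le k\Big\}.
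\end{equation}
\end{proposition}

\begin{corollary}\label{cor:linear}
We have $N-\theta(G,k)\le (k-1)N/p$, with equality for $k\le p$.
\end{corollary}

\begin{proof}
In \eqref{eq:theta} we have $\prod_i\big(1-\frac{s_i-1}{p_i}\big)\ge1-\frac1p\sum_i(s_i-1)\ge1-\frac{k-1}p$. If $k\le p=p_1$, then $(s_i)=(k,1,\dots,1)$ gives equality.
\end{proof}

\section{Uncertainty principles for short--time Fourier transforms}\label{sec:stft}

If $g$ has no zero entry and $f=h/\overline g$, then $V_gf(0,\cdot)=\widehat h$. Therefore
\begin{equation}\label{eq:trivial}
Z(G,k)\ge N-\theta(G,k).
\end{equation}
We begin with an upper bound that holds for all groups. It contains the prime order theorem of \cite{KPR08}, and it improves \eqref{eq:KPR} for every $k\ge2$.

\begin{theorem}\label{thm:linear}
For every finite Abelian group $G$,
\[
\phi(G,k)\ge N^2-\frac Np\,(k-1).
\]
Equality holds if $k\le p$, and also if $k$ divides $\nu$.
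\end{theorem}

\begin{proof}
Let $(A,\Lambda)$ be deficient with $|A|\le k$, and choose $P_y$ as in \eqref{eq:kernel}. After shrinking $A$, all $P_y$ are nonzero. Fix a lexicographic order on monomials, and let $a_yM_y$ be the leading term of $P_y$, with $M_y$ a monomial. For $x\in G$, let $A_x$ be the nonempty set of those $y\in A$ for which $M_yz_{y-x}$ is largest. The coefficient of this largest monomial in \eqref{eq:kernel} is $\sum_{y\in A_x}a_y\overline{\langle\xi,y\rangle}$. So a function with support $A_x$ has a Fourier transform that vanishes on $\Lambda_x$, and Corollary~\ref{cor:linear} gives
\begin{equation}\label{eq:fibre}
|\Lambda_x|\le(|A_x|-1)N/p .
\end{equation}

Consider the bipartite graph on the disjoint union of $G$ and $A$ which joins each $x\in G$ to the elements of $A_x$. We claim that it has no cycle. A cycle, with vertex sets $X\subseteq G$ and $Y\subseteq A$, provides two different bijections $\sigma:X\to Y$ with $\sigma(x)\in A_x$ for all $x$. Among all bijections, both maximize $\prod_xM_{\sigma(x)}z_{\sigma(x)-x}$, and hence both maximize $\prod_xz_{\sigma(x)-x}$.

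However, the last product has only one maximizer, by the greedy argument of \cite{LPW05}. Namely, let $z_c$ be the largest variable with $c\in Y-X$. The pairs $(x,y)\in X\times Y$ with $y-x=c$ form a matching, so every maximizer uses all of them. Deleting these pairs and repeating the argument determines $\sigma$.

The graph is thus a forest, and $\sum_x|A_x|\le N+|A|-1$. Summing \eqref{eq:fibre} over $x$ yields $|\Lambda|\le(k-1)N/p$.

For $k\le p$, equality follows from \eqref{eq:trivial} and Corollary~\ref{cor:linear}. If $k>1$ divides $\nu$, then $p=2$, and we use the sign cancellation that appears for the Klein group in \cite{Mal18}. Take a subgroup $H$ of order $k$ with $2H=\{0\}$, and let $f=\overline g\,1_H$. If $x\in H$ and $\langle\xi,x\rangle=-1$, then the sum $\overline{V_gf(x,\xi)}=\sum_{y\in H}g(y)g(y-x)\langle\xi,y\rangle$ changes sign under $y\mapsto y+x$, so it vanishes. There are $(k-1)N/2$ such pairs $(x,\xi)$.
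\end{proof}

\begin{corollary}
For every $G$ we have $\phi(G,N)\ge N(N+1)/2$, with equality for $G=\Z_2^n$.
\end{corollary}

\subsection{Cyclic groups}

For cyclic groups, the elementary estimate \eqref{eq:trivial} is always an equality.

\begin{theorem}\label{thm:cyclic}
For all $1\le k\le N$,
\[
\phi(\Z_N,k)=N^2-N+\theta(\Z_N,k),
\]
with $\theta$ given by \eqref{eq:theta}. That is, for almost every $g$ and all $f\ne0$ we have $\|V_gf\|_0\ge N^2-N+\theta(\Z_N,\|f\|_0)$, and no window gives a better bound on the set $\{f:0<\|f\|_0\le k\}$.
\end{theorem}

For example, $\phi(\Z_6,k)=36,33,32,32,32,31$ for $k=1,\dots,6$. We derive the theorem from a comparison between the submatrices of $A_{G,g}$ and those of $W_G$.

\begin{proposition}\label{prop:compare}
Let $G=\Z_N$. For each $\Lambda\subseteq G\times\widehat G$ with $1\le|\Lambda|\le N$ there is a set $B\subseteq\widehat G$ with $|B|=|\Lambda|$ such that
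\[
\rank(A_{G,g})_{A,\Lambda}\ \ge\ \rank(W_G)_{A,B}
\]
for all $A\subseteq G$ and all generic $g$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
By \eqref{eq:trivial} and Lemma~\ref{lem:generic}, it suffices to exclude a deficient pair with $|A|\le k$ and $|\Lambda|=N-\theta(G,k)+1\le N$. For such a pair, Proposition~\ref{prop:compare} gives $\rank(W_G)_{A,B}<|A|$. So there is a nonzero $h\in\C^A$ with $\widehat h=0$ on $B$. Then $\|\widehat h\|_0\le\theta(G,k)-1$, a contradiction.
\end{proof}

For $|\Lambda|=N$, Proposition~\ref{prop:compare} is the theorem of \cite{Mal15}. Our proof takes from that paper the cyclic reindexing, the use of first and second moments of indices, and the resulting Vandermonde determinants. The additional point is that, for $|\Lambda|<N$, one maximal minor of a rectangular matrix can be made to dominate all the others. The span of $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ then converges to the span of $|\Lambda|$ characters.

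\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $m=|\Lambda|$ and $\omega=e^{2\pi i/N}$, and identify $\widehat G$ with $\Z_N$ through $\langle\xi,y\rangle=\omega^{\xi y}$.

\emph{Choice of $B$.} List the frequencies of the points of $\Lambda$, with multiplicity, as a nondecreasing sequence of integers $(\xi_i)_{i\in\Z}$ with $\xi_{i+m}=\xi_i+N$. The numbers $d_i=\xi_i-i$ satisfy $d_{i-m}\le d_i$, so $\max_{i\le m}d_i$ is attained. After shifting the indices we may therefore assume that $d_i\le d_{m+1}$ for all $i\le m$. Write $\Lambda=\{(x_i,\xi_i):1\le i\le m\}$ and set
\[
b_i=i+\max_{1\le j\le i}d_j,\qquad 1\le i\le m .
\]
Then $b_i\ge\xi_i$ and
\[
\xi_1=b_1<\dots<b_m\le m+d_{m+1}=\xi_1+N-1 .
\]
Moreover, $b_{i+1}=b_i+1$ whenever $\xi_{i+1}=\xi_i$. We let $B$ consist of the $m$ distinct residues of $b_1,\dots,b_m$.

Suppose that $n_1,\dots,n_m$ are distinct integers with $n_i\ge\xi_i$. Their increasing rearrangement $(n_i')$ also satisfies $n_i'\ge\xi_i$. Hence $n_i'\ge n_j'+i-j\ge i+d_j$ for $j\le i$, that is, $n_i'\ge b_i$. Consequently,
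\begin{equation}\label{eq:park}
\sum_i(n_i-\xi_i)\ge D:=\sum_i(b_i-\xi_i),
\end{equation}
with equality if and only if $\{n_1,\dots,n_m\}=\{b_1,\dots,b_m\}$.

\emph{A family of windows.} For $s,t>0$ let $g_{s,t}(y)=\sum_{j=0}^{N-1}s^{j^2}t^j\omega^{jy}$. Then
\[
V_{g_{s,t}}f(x,\xi)=\sum_{j=0}^{N-1}s^{j^2}t^j\omega^{jx}\,\widehat f(\xi+j).
\]
So the restriction of $V_{g_{s,t}}f$ to $\Lambda$ is $C\widehat f$ for an $m\times N$ matrix $C=C(s,t)$. For $B'\subseteq\Z_N$ with $|B'|=m$, let $C_{B'}$ be the square submatrix with columns in $B'$. Then
\begin{equation}\label{eq:leibniz}
\det C_{B'}=\sum_{(n_i)}\pm\prod_{i=1}^m s^{(n_i-\xi_i)^2}\,t^{n_i-\xi_i}\,\omega^{(n_i-\xi_i)x_i},
\end{equation}
where the sum is over the tuples of integers $\xi_i\le n_i<\xi_i+N$ whose residues enumerate $B'$. By \eqref{eq:park}, $\det C_B$ is divisible by $t^D$, and $\det C_{B'}$ is divisible by $t^{D+1}$ if $B'\ne B$.

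\emph{The coefficient of $t^D$ in $\det C_B$.} This coefficient is a polynomial in $s$, formed from the terms of \eqref{eq:leibniz} in which $(n_i)$ is a permutation of $(b_i)$. The exponent of $s$ in such a term is $\sum b_i^2+\sum\xi_i^2-2\sum n_i\xi_i$. Split $\{1,\dots,m\}$ into the maximal intervals $I$ on which $\xi_i$ has a constant value $\xi_I$. By the rearrangement inequality, the exponent is smallest exactly when $(n_i)$ arises from $(b_i)$ by permuting within these intervals. All such tuples satisfy $\xi_i\le n_i<\xi_i+N$. The coefficient of the corresponding power of $s$ is therefore
\[
\pm\prod_I\det\big(\omega^{(b_j-\xi_I)x_i}\big)_{i,j\in I}.
\]
On each $I$, the $b_j$ are consecutive integers and the $x_i$ are distinct in $\Z_N$. Each factor is thus a root of unity times a nonzero Vandermonde determinant.

\emph{Passage to the limit.} Fix $s>0$ for which the coefficient of $t^D$ in $\det C_B$ is nonzero. By Cramer's rule, each entry of $C_B^{-1}C$ outside the columns $B$ has the form $\pm\det C_{B'}/\det C_B$ with $B'\neq B$, and so tends to $0$ as $t\to0$. It follows that
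\[
C_B^{-1}(A_{G,g_{s,t}})_{A,\Lambda}=C_B^{-1}C\,(W_G)_{A,\widehat G}\longrightarrow(W_G)_{A,B}\qquad(t\to0).
\]
Since rank is lower semicontinuous, the asserted inequality holds for $g_{s,t}$ when $t$ is small. It then holds for every generic window.
\end{proof}

By Theorem~\ref{thm:cyclic}, the two sets in \eqref{eq:conj} have the same minimal elements in the coordinatewise order when $G$ is cyclic. Nevertheless, they can differ.

\begin{theorem}\label{thm:counter}
Let $N=pq$, where $p\ge3$ and $q>4p$ are primes. For almost every $g\in\C^{\Z_N}$ there is an $f$ with $\|f\|_0=6$ and $\|V_gf\|_0=N^2-p-q$. There is no $h\in\C^{\Z_N}$ with $\|h\|_0=6$ and $\|\widehat h\|_0=N-p-q$. Hence \eqref{eq:conj} fails for $\Z_N$.
\end{theorem}

The proof is in the appendix. It exploits the fact that the subgroups of $\widehat G$ of orders $p$ and $q$ have a point in common. Vanishing on both accounts for $p+q-1$ zeros of a Fourier transform. A short--time Fourier transform can vanish on them at two different times $x$, which accounts for $p+q$ zeros.

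\subsection{Non-cyclic groups}

Theorem~\ref{thm:linear} shows that elements of order two produce many zeros. We now prove that, up to a logarithmic factor, they are the only reason why $Z(G,k)$ can exceed $N$. Set
\[
\kappa(G,k)=\min\{(k-1)/p,\ \nu\}.
\]

\begin{theorem}\label{thm:general}
For every finite Abelian group $G$ and $1\le k\le N$,
\[
\tfrac14\,N\kappa(G,k)\ \le\ N^2-\phi(G,k)\ \le\ 8\,(2+\ln k)^2\,N\kappa(G,k).
\]
\end{theorem}

The upper bound rests on the following estimate.

\begin{proposition}\label{prop:chaos}
If $(A,\Lambda)$ is deficient and $|A|=k$, then $|\Lambda|\le e^2(2+\ln k)^2\,\nu N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound follows from Lemma~\ref{lem:generic}, Theorem~\ref{thm:linear} and Proposition~\ref{prop:chaos}. For the lower bound we use the equality cases of Theorem~\ref{thm:linear}, which settle $k\le p$ at once. If $N$ is odd and $k>p$, then $\kappa(G,k)=1$ and $Z(G,k)\ge Z(G,p)\ge\frac23N$. If $N$ is even, let $h$ be the largest divisor of $\nu$ with $h\le k$, so that $Z(G,k)\ge(h-1)N/2$. Either $h=\nu\ge2$, and then $(h-1)/2\ge\nu/4$, or $k\le2h-1$, and then $(h-1)/2\ge(k-1)/4$.
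\end{proof}

We prove Proposition~\ref{prop:chaos} with a Gaussian window. Trace moments of Gabor frame operators with random windows on $\Z_N$ were studied in \cite{SS25}. We estimate them by decoupling and then applying the noncommutative Khintchine inequality twice, a standard method that goes back to \cite{HP93}. The number $\nu$ enters through the next lemma.

\begin{lemma}\label{lem:T}
The operator $\mathcal T=\sum_{\lambda\in\Lambda}\pi(\lambda)\otimes\pi(\lambda)^*$ on $\C^{G\times G}$ satisfies $\|\mathcal T\|^2\le\nu N|\Lambda|$.
\end{lemma}

\begin{proof}
We have $\mathcal TF(y,y')=\sum_{(x,\xi)\in\Lambda}\langle\xi,y-y'-x\rangle F(y-x,y'+x)$. So $\mathcal T$ is block diagonal, with one block for each value of $s=y+y'$. The squared Hilbert--Schmidt norm of this block is
\[
\sum_{x\in G}\sum_{y\in G}\Big|\sum_{\xi\in\Lambda_x}\langle\xi,2y-s-x\rangle\Big|^2
\le\nu\sum_{x\in G}\sum_{w\in G}\Big|\sum_{\xi\in\Lambda_x}\langle\xi,w\rangle\Big|^2=\nu N|\Lambda|,
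\]
because $y\mapsto2y$ takes each value at most $\nu$ times.
\end{proof}

The noncommutative Khintchine inequality \cite{LP86,Buc01} states that
\[
\E\tr\Big(\sum_j\gamma_jH_j\Big)^{2\ell}\le(2\ell-1)!!\,\tr\Big(\sum_jH_j^2\Big)^\ell
\]
for Hermitian matrices $H_j$, independent standard real Gaussians $\gamma_j$ and integers $\ell\ge1$. Here and below, powers are taken before traces. Let $Y=\sum_j\gamma_jY_j$ with rectangular complex matrices $Y_j$. Taking $H_j=\left(\begin{smallmatrix}0&Y_j\\Y_j^*&0\end{smallmatrix}\right)$ and using $(2\ell-1)!!\le\ell^\ell$, we get
\begin{equation}\label{eq:nck}
\E\tr(YY^*)^\ell\le\tfrac12\,\ell^\ell\big(\tr(\E\,YY^*)^\ell+\tr(\E\,Y^*Y)^\ell\big).
\end{equation}
Suppose that $Y$ has $k$ rows or $k$ columns, and that $\E\,YY^*$ and $\E\,Y^*Y$ both have norm at most $\sigma^2$. Their common trace is then at most $k\sigma^2$, and so
\begin{equation}\label{eq:nck2}
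\E\tr(YY^*)^\ell\le k\,\ell^\ell\sigma^{2\ell}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:chaos}]
We may assume that $m=|\Lambda|\ge N$. Put $\sigma^2=\nu Nm$, and let $u,v$ be independent standard Gaussian vectors in $\R^G$. Let $\Phi(v)$ be the $k\times m$ matrix whose columns are the restrictions of $\pi(\lambda)v$, $\lambda\in\Lambda$, to $A$. Define $\Psi(v):\C^A\to\C^{G\times G}$ by $\Psi(v)f=\mathcal T(v\otimes f)$. Both matrices are linear in $v$. From $\E\,vv^*=I$, \eqref{eq:orth} and Lemma~\ref{lem:T} we obtain
\[
\E\,\Phi\Phi^*=mI,\qquad\E\,\Phi^*\Phi\le NI,\qquad\E\,\Psi^*\Psi=NmI,\qquad\E\,\Psi\Psi^*\le\mathcal T\mathcal T^*\le\sigma^2I.
\]
Thus \eqref{eq:nck2} applies to $\sqrt N\,\Phi(v)$ and to $\Psi(v)$.

Now let $Y=\Phi(u)\Phi(v)^*$. For $f\in\C^A$, the vector $Y^*f$ is the restriction to $A$ of $\sum_\lambda\langle\pi(\lambda)^*f,u\rangle\,\pi(\lambda)v$. Hence $\E_u\|Y^*f\|_2^2\le\|\sum_\lambda\pi(\lambda)v\otimes\pi(\lambda)^*f\|_2^2=\|\Psi(v)f\|_2^2$. This and the bound on $\E\,\Phi^*\Phi$ give
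\[
\E_u\,YY^*\le\Psi(v)^*\Psi(v),\qquad\E_u\,Y^*Y\le N\Phi(v)\Phi(v)^*.
\]
The map $M\mapsto\tr M^\ell$ is monotone on positive semidefinite matrices. Applying \eqref{eq:nck} in $u$ and then \eqref{eq:nck2} in $v$, we find
\[
\E\tr(YY^*)^\ell\le k\,\ell^{2\ell}\sigma^{2\ell}.
\]

The vectors $g=(u+v)/\sqrt2$ and $g'=(u-v)/\sqrt2$ are again independent and standard Gaussian. With $S(g)=\Phi(g)\Phi(g)^*$ we have $S(g)-S(g')=Y+Y^*$ and $\E\,S(g')=mI$. Since $(A,\Lambda)$ is deficient, $S(g)$ is always singular, so $-m$ is an eigenvalue of $S(g)-mI$. Jensen's inequality and the triangle inequality for Schatten norms now yield
\[
m^{2\ell}\le\E\tr\big(S(g)-mI\big)^{2\ell}\le\E\tr(Y+Y^*)^{2\ell}\le k\,(2\ell\sigma)^{2\ell}.
\]
This says that $m\le4\ell^2k^{1/\ell}\nu N$. The choice $\ell=1+\lfloor\frac12\ln k\rfloor$ completes the proof.
\end{proof}

For elementary Abelian groups of odd order, a different argument avoids the logarithm. It is given in the appendix.

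\begin{theorem}\label{thm:elementary}
If $G=\Z_p^n$ with $p$ an odd prime, then $\phi(G,N)>N^2-9N$.
\end{theorem}

In the other direction, Malikiosis \cite[Section 3]{Mal18} exhibits $2p^2-2$ zeros on $\Z_p^2$. Extending his function by zero gives $Z(\Z_p^n,N)\ge2(1-p^{-2})N$ for $n\ge2$. Combining Theorems~\ref{thm:linear}, \ref{thm:cyclic}, \ref{thm:general} and \ref{thm:elementary}, we obtain

\begin{corollary}
If $G$ is cyclic or elementary Abelian, then for all $k$,
\[
\tfrac14\,N\kappa(G,k)\le N^2-\phi(G,k)\le9\,N\kappa(G,k).
\]
\end{corollary}

\subsection{Outlook}

We have not been able to remove the logarithm from Theorem~\ref{thm:general} for all groups. The proof of Theorem~\ref{thm:elementary} first changes coordinates so that $\Lambda_x\ne\varnothing$ for most $x$. The rest of that proof works for any group of odd order, but this first step uses a field structure on $G$.

\begin{question}
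Is $Z(G,N)\le C\nu N$ with an absolute constant $C$? Is $Z(G,N)\le2N-2$ whenever $N$ is odd?
\end{question}

We also do not know exactly which cyclic groups satisfy \eqref{eq:conj}. The construction in Theorem~\ref{thm:counter} needs two different primes, so it says nothing about groups of prime power order.

\section{Applications}\label{sec:applications}

\subsection{Gabor frames and erasures}

Suppose that $f$ is transmitted through the $N^2$ coefficients $V_gf(\lambda)$, and that only those with $\lambda\in\Lambda$ arrive. Every $f$ can be recovered precisely when no nonzero transform vanishes on $\Lambda$. The case $k=N$ of our results therefore reads as follows.

\begin{corollary}
For generic $g$, the system $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame for $\C^G$ under each of the following conditions:
\begin{enumerate}
\item $|\Lambda|>N(N-1)/p$;
\item $|\Lambda|>8(2+\ln N)^2\,\nu N$;
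\item $G=\Z_p^n$ with $p$ odd, and $|\Lambda|\ge9N$.
\end{enumerate}
\end{corollary}

By \cite{Mal18}, full Gabor systems on non-cyclic groups are never maximally robust to erasures. For groups of odd order, the corollary shows that the number of coefficients needed exceeds $N$ by at most a factor of order $\log^2N$.

\subsection{Sparse signals}

The differences of two $k$--sparse functions are exactly the $2k$--sparse functions. This gives

\begin{corollary}
Let $g$ be generic and $2k\le N$. A function $f$ with $\|f\|_0\le k$ is determined, among all such functions, by any $Z(G,2k)+1$ values of $V_gf$. For no window does a smaller number have this property. For $G=\Z_N$, the number is $N-\theta(\Z_N,2k)+1$.
\end{corollary}

Numerical experiments in \cite{KPR08} also suggested that sparse combinations of time--frequency shifts obey the same support bound as sparse combinations of characters. We confirm this for all cyclic groups.

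\begin{theorem}
For $G=\Z_N$, generic $g$ and $1\le k\le N$,
\[
\min\Big\{\Big\|\sum_\lambda c_\lambda\pi(\lambda)g\Big\|_0:\ 0<\|c\|_0\le k\Big\}=\theta(\Z_N,k).
\]
\end{theorem}

\begin{proof}
Let $\Lambda=\supp c$, and let $A$ be the zero set of $\sum_\lambda c_\lambda\pi(\lambda)g$. Then $\rank(A_{G,g})_{A,\Lambda}<|\Lambda|$, so $\rank(W_G)_{A,B}<|B|$ for the set $B$ of Proposition~\ref{prop:compare}. A nontrivial combination of at most $k$ characters therefore vanishes on $A$, and $N-|A|\ge\theta(\widehat G,k)=\theta(\Z_N,k)$. Since $g$ has no zero entry, equality is attained by some $c$ supported in $\{0\}\times\widehat G$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:theta}}

The inequality ``$\ge$'' follows by induction on $r$ from Theorem~\ref{thm:tao} and Proposition~\ref{prop:meshulam}.

For the converse, let $(s_i)$ be a minimizer. If $p_i=p_j$ and $1<s_i\le s_j<p_j$ for some $i\ne j$, then replacing $(s_i,s_j)$ by $(s_i-1,s_j+1)$ decreases both products in \eqref{eq:theta}. So for each prime $q$ dividing $N$, the $s_i$ with $p_i=q$ consist of some number $a$ of entries $q$, one entry $s\in\{1,\dots,q\}$, and otherwise ones.

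In the Sylow subgroup $G_q$, choose subgroups $H\subset H'$ of orders $q^a$ and $q^{a+1}$. Take a function on $H'/H\cong\Z_q$ that attains $\theta(\Z_q,s)$, lift it to $H'$, and extend it by zero. The resulting $f_q\in\C^{G_q}$ has $\|f_q\|_0\le q^as$ and $\|\widehat{f_q}\|_0=(q+1-s)[G_q:H']$. The tensor product of the $f_q$ attains the right hand side of \eqref{eq:theta}. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

Write $G=\Z_p\times\Z_q$, and let $U_n$ be the group of $n$-th roots of unity. We identify $\xi\in\widehat G$ with the pair $(X,Y)\in U_p\times U_q$ for which $\overline{\langle\xi,(a,b)\rangle}=X^aY^b$.

\emph{The short--time Fourier transform.} Let $z=\overline g$, $A=\{0,1\}\times\{0,1,2\}$ and $x_0=(0,-4)$. Define $r_0,r_1\in\C^3$ by $r_a(b)=z_{(a,b+4)}/z_{(a,b)}$. These six rational functions of $z$ are algebraically independent. Let $c=r_0\times r_1$ be the bilinear cross product, and set
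\[
f(a,b)=(-1)^ac_b/z_{(a,b)}\quad\text{on }A,\qquad f=0\quad\text{elsewhere}.
\]
For almost every $g$ we have $\|f\|_0=6$, and $V_gf(\lambda)$ vanishes only if it vanishes identically as a rational function of $z$. With $D_Y=\operatorname{diag}(1,Y,Y^2)$, we compute
\begin{align*}
V_gf(0,\xi)&=(1-X)\det\big(r_0,r_1,(1,Y,Y^2)\big),\\
V_gf(x_0,\xi)&=\det(r_0,r_1,D_Yr_0)-X\det(r_0,r_1,D_Yr_1).
\end{align*}
The first expression vanishes identically exactly when $X=1$, which gives $q$ zeros. The second vanishes when $Y=1$. At $r_0=(1,1,0)$, $r_1=(0,0,1)$ it equals $1-Y$, so it gives exactly $p$ zeros.

If $x\notin\{0,x_0\}$, then $A-x$ is not contained in $\{0,1\}\times\{0,1,2,4,5,6\}$, because $p\ge3$ and $q\ge13$. So $V_gf(x,\xi)$ involves, with nonzero coefficient, a variable on which $f$ does not depend. It is therefore not identically zero. Altogether, $V_gf$ has exactly $p+q$ zeros.

\emph{The Fourier transform.} Suppose that $\|h\|_0=6$ and that $\widehat h$ has exactly $p+q$ zeros. Write
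\[
\widehat h(X,Y)=\sum_{j=1}^rR_j(X)\,Y^{b_j}
\]
with distinct $b_j\in\Z_q$ and nonzero polynomials $R_j$ of degree less than $p$, which have six terms in total. By Theorem~\ref{thm:tao}, on each line $\{X\}\times U_q$ either all $R_j(X)$ vanish, or $\widehat h$ has at most $r-1\le5$ zeros. Since $5p<p+q<2q$, exactly one line is of the first kind. After modulating $h$, it is the line $X=1$. Each $R_j$ then has at least two terms, and so $r\le3$.

The other $p-1$ lines carry exactly $p$ zeros, and at most $r-1$ each. Hence $r=3$, some line $X=\alpha\ne1$ carries two zeros $(\alpha,Y_1)$ and $(\alpha,Y_2)$, and there is a further zero $(\beta,Y_3)$ with $\beta\notin\{1,\alpha\}$. Each $R_j$ has two terms and vanishes at $1$. As $p$ is odd, on $U_p$ we can write
\[
R_j(X)=c_jX^{m_j}(X^{e_j}-X^{-e_j}),\qquad c_j\ne0,\quad m_j,e_j\in\Z_p,\quad e_j\ne0 .
\]

By Theorem~\ref{thm:tao}, the two equations $\sum_jR_j(\alpha)Y_i^{b_j}=0$, $i=1,2$, determine the vector $(R_j(\alpha))_j$ up to a scalar. After rescaling $h$, we may thus assume that all $R_j(\alpha)$ lie in $\Q(U_q)$. Put
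\[
u_j=R_j(\beta)/R_j(\alpha)\in\Q(U_p),\qquad v_j=R_j(\alpha)Y_3^{b_j}\in\Q(U_q).
\]
These numbers are nonzero, and $\sum_ju_jv_j=0$. There is an automorphism of $\Q(U_{pq})$ that conjugates $U_p$ and fixes $U_q$. Applying it gives $\sum_j\overline{u_j}v_j=0$.

If $u$ and $\overline u$ were linearly independent, then $v$ would be proportional to $u\times\overline u\in\Q(U_p)^3$. Choose $i\in\{1,2\}$ with $Y_i\ne Y_3$. The equation $\sum_jv_j(Y_i/Y_3)^{b_j}=0$ would make three distinct elements of $U_q$ linearly dependent over $\Q(U_p)$. This is impossible, since $q>3$ and $1+Y+\dots+Y^{q-1}$ is irreducible over $\Q(U_p)$.

So $u_j/\overline{u_j}=(\beta/\alpha)^{2m_j}$ does not depend on $j$, and $m_1=m_2=m_3$. Then $X^{-m_1}\widehat h(X,Y)$ changes sign under $X\mapsto X^{-1}$. The zeros with $X\ne1$ therefore come in pairs, although their number $p$ is odd. This is a contradiction. \qed

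\subsection{Proof of Theorem~\ref{thm:elementary}}

If the theorem fails, there is a deficient pair $(G,\Lambda)$ with $|\Lambda|=9N$. Deficiency here means that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ never spans $\C^G$.

\emph{Step 1: a change of coordinates.} Identify $G$ and $\widehat G$ with the field $\F_N$, so that $\langle\xi,y\rangle=\chi(\xi y)$ for a nontrivial additive character $\chi$. Up to unimodular factors, conjugation with the operator of multiplication by $\chi(ay^2/2)$ takes $\pi(x,\xi)$ to $\pi(x,\xi+ax)$. Conjugation with the Fourier transform takes $\pi(x,\xi)$ to $\pi(\xi,-x)$. So for any $a\in\F_N$ we may replace $\Lambda$ by its image under $(x,\xi)\mapsto(\xi+ax,-x)$.

Two distinct points have images with the same first coordinate for at most one $a$. Averaging over $a$, we may assume that $\sum_x|\Lambda_x|^2\le|\Lambda|+|\Lambda|^2/N=90N$. By the Cauchy--Schwarz inequality, the set $X=\{x:\Lambda_x\ne\varnothing\}$ then satisfies
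\begin{equation}\label{eq:X}
|X|\ge\tfrac9{10}N .
\end{equation}

\emph{Step 2: a limit of kernel vectors.} Let $\Pi_\lambda$ be the entrywise complex conjugate of the matrix $\pi(\lambda)$. With $P=(P_y)_{y\in G}\neq0$, equation \eqref{eq:kernel} reads
\begin{equation}\label{eq:bilinear}
P(z)^T\,\Pi_\lambda z=0,\qquad\lambda\in\Lambda .
\end{equation}
Grade $\C[z]$ by the group $G$, giving $z_c$ the degree $c$. For any $d\in G$, replacing each $P_y$ by its component of degree $d-y$ preserves \eqref{eq:kernel}, and for some $d$ the result is nonzero. We may thus assume that different $P_y$ have no monomial in common.

Choose positive numbers $w_c$, $c\in G$, which are linearly independent over $\Q$ and of which $w_0$ is the smallest. Let $z(t)=(t^{w_c})_{c\in G}$. Different monomials become different powers of $t$. So, as $t\to0^+$,
\[
\frac{z(t)}{\|z(t)\|_2}\to\delta_0,\qquad\frac{P(z(t))}{\|P(z(t))\|_2}\to\zeta\,\delta_{y_0}
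\]
for some $y_0\in G$ and some $\zeta$ with $|\zeta|=1$.

\emph{Step 3: differentiation.} We differentiate \eqref{eq:bilinear}, as is usual in the study of spaces of singular matrices \cite{Fla62,Atk83}. At $z=z(t)$, write
\[
P(z+\varepsilon u)=P(z)+\varepsilon P^{(1)}(u)+\varepsilon^2P^{(2)}(u)+\cdots,
\]
where $P^{(1)}$ is linear. The coefficients of $\varepsilon$ and $\varepsilon^2$ in \eqref{eq:bilinear} give, for $\lambda\in\Lambda$,
\[
P(z)^T\Pi_\lambda u+P^{(1)}(u)^T\Pi_\lambda z=0,\qquad P^{(1)}(u)^T\Pi_\lambda u=-P^{(2)}(u)^T\Pi_\lambda z .
\]
Let $\Gamma_t\subset\C^G\times\C^G$ be the graph of $\frac{\|z\|_2}{\|P(z)\|_2}P^{(1)}$. Let $E_t\subset\C^\Lambda$ be an $N$--dimensional subspace that contains $(h^T\Pi_\lambda z)_{\lambda\in\Lambda}$ for all $h\in\C^G$. Grassmannians are compact, so along some sequence $t\to0$ these spaces converge to $N$--dimensional spaces $\Gamma$ and $E$. Passing to the limit, we find that every $(u,v)\in\Gamma$ satisfies
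\begin{gather}
\zeta\,\overline{\langle\xi,y_0\rangle}\,u(y_0-x)+\overline{\langle\xi,x\rangle}\,v(x)=0,\qquad(x,\xi)\in\Lambda,\label{eq:first}\\
(v^T\Pi_\lambda u)_{\lambda\in\Lambda}\in E.\label{eq:second}
\end{gather}

By \eqref{eq:first}, there are unimodular numbers $a_x$, $x\in X$, with $v(x)=a_xu(y_0-x)$ on $\Gamma$. Set $a_x=1$ for $x\notin X$, and define a unitary matrix $Q$ by $Qu(x)=a_xu(y_0-x)$. On $\Gamma$, the equation $v=Qu$ amounts to at most $N-|X|$ linear conditions. By \eqref{eq:X}, the space
\[
L=\{u\in\C^G:(u,Qu)\in\Gamma\}
\]
therefore has codimension at most $N/10$.

\emph{Step 4: counting quadratic forms.} Let $R$ be the orthogonal projection onto $L$, and put
\[
K_\lambda=Q^T\Pi_\lambda,\qquad S_\lambda=\tfrac12(K_\lambda+K_\lambda^T),\qquad S_\lambda'=R^TS_\lambda R .
\]
By \eqref{eq:second}, $(u^TS_\lambda'u)_{\lambda\in\Lambda}\in E$ for all $u\in\C^G$. Each linear relation satisfied by the vectors of $E$ is thus satisfied by the symmetric matrices $S_\lambda'$, $\lambda\in\Lambda$. Their span $\mathcal S$ has dimension at most $N$.

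The map $K\mapsto\frac12R^T(K+K^T)R$ is an orthogonal projection for the Hilbert--Schmidt inner product. Hence $S_\lambda'$ is the orthogonal projection of $K_\lambda$ onto $\mathcal S$ for $\lambda\in\Lambda$. The matrices $N^{-1/2}K_\lambda$ are orthonormal by \eqref{eq:orth}, and Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\Lambda}\|S_\lambda'\|_\HS^2\le N\dim\mathcal S\le N^2 .
\end{equation}

We now bound this sum from below. The nonzero entries of $K_{(x,\xi)}$ are the numbers $a_y\overline{\langle\xi,y\rangle}$, in the positions $(y_0-y,\,y-x)$. So $\|S_\lambda\|_\HS^2=\frac12(N+\tau_\lambda)$, where the real number
\[
\tau_{(x,\xi)}=\sum_{y\in G}a_y\,\overline{a_{y_0+x-y}}\;\overline{\langle\xi,2y-y_0-x\rangle}
\]
is the inner product of $K_\lambda$ and $K_\lambda^T$. Since $N$ is odd, $y\mapsto2y$ is bijective. Parseval's identity then gives $\sum_\xi|\tau_{(x,\xi)}|^2=N^2$ for each $x$, and so
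\[
\sum_{\lambda\in\Lambda}|\tau_\lambda|\le\sqrt{|\Lambda|\,N^3}=3N^2 .
\]
Finally, $\|S_\lambda\|\le1$, and $R$ and $R^T$ are orthogonal projections of corank at most $N/10$. Hence $\|S_\lambda'\|_\HS^2\ge\|S_\lambda\|_\HS^2-N/5$, and we conclude that
\[
\sum_{\lambda\in\Lambda}\|S_\lambda'\|_\HS^2\ge\tfrac92N^2-\tfrac32N^2-\tfrac95N^2=\tfrac65N^2 .
\]
This contradicts \eqref{eq:bessel}. \qed

\end{document}
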